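\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\DISC}{\mathrm{DISC}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cube}{\{-1,1\}^n}
\newcommand{\ii}{\mathrm{i}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{\bf Smoothed Analysis of the Koml\'os Problem:\\ Optimal Bounds for Discrete Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M\in\mathbb{R}^{d\times n}$ have columns of Euclidean norm at most one, and let $R$ be a Rademacher matrix of the same size. Aigner-Horev, Hefetz, and Trushkin proved that the discrepancy of $M+R/\sqrt d$ is asymptotically almost surely at most $8/\sqrt d$ if $d=\omega(1)$ and $n=\omega(d\log d)$. We prove the bound $\max\{2/\sqrt d,\,O(\sqrt{n/d}\;2^{-n/d})\}$ for all $n\ge d$. The constant $2$ is optimal, and the order of the second term is optimal for every $M$. The analogous result holds for a general class of integer-valued noise, including sparse Bernoulli noise. This answers a question of these authors and one of Bansal, Jiang, Meka, Singla, and Sinha. We also determine how weak the noise may be. For $d=\omega(1)$ and $n=\omega(d\log d)$, the discrepancy of $M+R/k$ for the worst $M$ jumps from $2/k$ to $\Omega(1)$ at $k\sim\sqrt{2/\pi}\,n/\sqrt d$. Below this threshold we find its exact exponential rate for all $n=\omega(d)$.
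\end{abstract}

\section{Introduction}

For a matrix $M\in\mathbb{R}^{d\times n}$, write $\DISC(M):=\min_{x\in\cube}\|Mx\|_\infty$ for its \emph{discrepancy}, and call $M$ a \emph{Koml\'os matrix} if its columns have Euclidean norm at most one. Koml\'os conjectured that such matrices have bounded discrepancy, a statement which generalises Spencer's theorem~\cite{Spencer}. Banaszczyk~\cite{Ban} proved the bound $O(\sqrt{\log n})$, and Bansal and Jiang~\cite{BJ} improved it to $\widetilde O(\log^{1/4}n)$. Very recently, Guo, Fang, and Lu~\cite{GFL} proved the conjecture; see also~\cite{KL}.

Random matrices with many columns do far better than the worst case. A standard gaussian matrix has discrepancy roughly $\sqrt n\,2^{-n/d}$ asymptotically almost surely (a.a.s.\ hereafter); see~\cite{TMR}. For discrete entries, parity eventually halts this decay. Extending a result of Potukuchi~\cite{Pot}, Altschuler and Niles-Weed~\cite{ANW} proved that Bernoulli matrices of any density a.a.s.\ have discrepancy at most one once $n\ge Cd\log d$; under mild assumptions, any $C>1/(2\log 2)$ will do. For Poisson entries they also treated the range between $d$ and $d\log d$.

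Smoothed analysis asks whether this behaviour persists when the random matrix is added to an arbitrary \emph{seed}. Bansal, Jiang, Meka, Singla, and Sinha~\cite{BJMSS} showed that adding independent $\mathcal N(0,\varsigma^2/d)$ entries to a Koml\'os matrix a.a.s.\ brings its discrepancy down to $1/\mathrm{poly}(d)$, provided that $n=\omega(d\log d)\,\varsigma^{-4/3}$. They noted that their method handles Bernoulli noise for $n=\omega(d^2)$, and asked whether Bernoulli or other discrete noise can be handled for $n=\omega(d\log d)$.

The work closest to ours is that of Aigner-Horev, Hefetz, and Trushkin~\cite{AHT}. It concerns a \emph{Rademacher matrix} $R$, whose entries are independent uniform signs. They proved that a.a.s.\ $\DISC(M+R/\sqrt d)\le 8/\sqrt d$ if $M$ is Koml\'os, $d=\omega(1)$, and $n=\omega(d\log d)$. They left the Bernoulli case open~\cite[Question~4.1]{AHT}. The bounds in~\cite{AHT,BJMSS} tend to zero, so they are not superseded by~\cite{GFL}.

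\subsection{Our contribution}

Throughout, $n\to\infty$, the other parameters may depend on $n$, and the seed is fixed before the noise is sampled. Our first result covers the whole range $n\ge d$.

\begin{theorem}\label{thm:rad}
There is an absolute constant $C$ such that for $1\le d\le n$ and every Koml\'os matrix $M\in\mathbb{R}^{d\times n}$, a Rademacher matrix $R$ a.a.s.\ satisfies
\[
\DISC\big(M+R/\sqrt d\big)\le\max\Big\{\frac{2}{\sqrt d},\;C\sqrt{\frac nd}\;2^{-n/d}\Big\}.
\]
\end{theorem}

This is a special case of a result for general noise. Given $\Gamma\ge5$, call an integer-valued random variable $b$ with variance $\sigma^2>0$ \emph{$\Gamma$-regular} if
\begin{equation}\label{eq:regular}
|b|\le\Gamma,\qquad|\Ex b|\le\Gamma\sigma,\qquad\text{and}\qquad|\Ex e^{\ii\theta b}|\le e^{-\sigma^2\theta^2/\Gamma}\ \text{ for all }|\theta|\le\pi .
\end{equation}
Every $\Ber(p)$ variable with $0<p\le1/2$ is $5$-regular, as it satisfies $|\Ex e^{\ii\theta b}|^2=1-4\sigma^2\sin^2(\theta/2)$. A finitely supported law on $\mathbb Z$ is regular for some $\Gamma$ whenever the differences of its values have greatest common divisor one.

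\begin{theorem}\label{thm:general}
For every $\Gamma$ there is a constant $C$ for which the following holds. Let $1\le d\le n$, let the entries of $B\in\mathbb{Z}^{d\times n}$ be independent copies of a $\Gamma$-regular variable with variance $\sigma^2$, and set $s:=\sigma\sqrt n$. Let $N\in\mathbb{R}^{d\times n}$.
\begin{enumerate}
\item[$(a)$] If $s^2\ge C\log n$ and the columns of $N$ have norm at most $\Gamma\sigma\sqrt d$, then a.a.s.
\[
\DISC(N+B)\le\max\{1,\;Cs\,2^{-n/d}\}.
\]
\item[$(b)$] If $s\,2^{-n/d}\ge C$, then a.a.s.\ $\DISC(N+B)\ge C^{-1}s\,2^{-n/d}$.
\end{enumerate}
\end{theorem}

\noindent
Part (b) is the usual first moment bound (cf.~\cite{ANW,MMPP}), included to show that (a) is tight.

Next, we replace $\sqrt d$ with a larger normalisation factor $k$. With $g$ denoting a standard gaussian variable, set
\[
H(\beta):=\inf_{\lambda\ge0}\big\{\Ex\log(2\cosh(\lambda g))-\lambda\beta\big\},\qquad 0\le\beta<\sqrt{2/\pi}.
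\]
This function is continuous, positive, and decreasing, and $H(0)=\log2$.

\begin{theorem}\label{thm:weak}
Let $d=\omega(1)$, $n=\omega(d)$, and $k\ge\sqrt d$, and suppose that $k\sqrt d/n\to\beta\in[0,\infty)$. Let $R$ be a $d\times n$ Rademacher matrix.
\begin{enumerate}
\item[$(a)$] Let $\beta<\sqrt{2/\pi}$ and fix $0<\eps<H(\beta)$. For every Koml\'os matrix $M$, a.a.s.
\[
\DISC(M+R/k)\le\max\big\{2/k,\;e^{-(H(\beta)-\eps)n/d}\big\}.
\]
For some Koml\'os matrix $M$, a.a.s.\ $\DISC(M+R/k)\ge\max\{2/k,\;e^{-(H(\beta)+\eps)n/d}\}$.
\item[$(b)$] If $\beta>\sqrt{2/\pi}$ and $M=[\,I_d\mid0\,]$, then a.a.s.\ $\DISC(M+R/k)\ge1-\sqrt{2/\pi}/\beta-o(1)$.
\end{enumerate}
\end{theorem}

Bernoulli noise, too, absorbs seeds much larger than itself. In the Beck--Fiala setting, the following result applies to incidence matrices of hypergraphs with maximum degree up to $pn^2/(C^2d)$.

\begin{theorem}\label{thm:ber}
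There is an absolute constant $C$ for which the following holds. Let $n\ge Cd\log n$ and $1/d\le p\le1/2$, and let $B$ be a $d\times n$ matrix of independent $\Ber(p)$ entries. If the columns of $N\in\mathbb{R}^{d\times n}$ have norm at most $C^{-1}n\sqrt{p/d}$, then a.a.s.\ $\DISC(N+B)\le1$.
\end{theorem}

\begin{remark}\label{rm:two}{\bf The constant $\boldsymbol 2$.}
Let $d=\omega(1)$ and $k\ge\sqrt d$. For even $n$ take $M=0$. For odd $n$ let the first column of $M$ have all entries $1/k$, and let the other columns vanish. All entries of $(kM+R)x$ are then even, and their differences modulo $4$ do not depend on $x$. These differences all vanish with probability $2^{1-d}$. Hence a.a.s.\ $\DISC(M+R/k)\ge2/k$.
\end{remark}

\begin{remark}{\bf The threshold for $\boldsymbol n$.}
Let $n\ge d$ and let $C$ be a large constant. By Theorems~\ref{thm:rad} and~\ref{thm:general}(b), for \emph{every} Koml\'os matrix $M$ the inequality $\DISC(M+R/\sqrt d)\le2/\sqrt d$ a.a.s.\ holds if $n\ge\frac d2\log_2n+Cd$, and a.a.s.\ fails if $n\le\frac d2\log_2n-Cd$.
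\end{remark}

\begin{remark}{\bf The threshold for $\boldsymbol k$.}
For $n=\omega(d\log d)$, Theorem~\ref{thm:weak} yields the bound $2/k$ all the way up to $k=(\sqrt{2/\pi}-\eps)n/\sqrt d$. This exceeds the limit $k=O(\sqrt{n/\log d})$ suggested in~\cite[Remark~1.3]{AHT}. The reasoning there concerns the typical size of $Rx$ for a fixed $x$. Our vector $x$ depends on $R$ and makes $Rx$ atypically large.
\end{remark}

\begin{remark}{\bf Bernoulli noise.}
Question~4.1 of~\cite{AHT} asks whether a.a.s.\ $\DISC(M+cB)=O(1)$ when $M$ is Koml\'os, $B$ has $\Ber(p)$ entries, $c=\Theta((pd)^{-1/2})$, $d=\omega(1)$, and $n=\omega(d\log d)$. If $pd=\Omega(1)$ and $p\le1/2$, then $s^2=\omega(\log n)$, and Theorem~\ref{thm:general} gives the stronger bound $\DISC(M+cB)\le c$. This also answers the question of~\cite{BJMSS}. If $p>1/2$ or $pnd=o(1)$, then the columns of $cB$ a.a.s.\ have bounded norm, and the answer is positive by~\cite{GFL}. In the remaining case, $pd=o(1)$ and $pnd=\Omega(1)$, the answer is negative. Indeed, with probability $\Omega(1)$ some row of $B$ has an odd sum, and then $\DISC(cB)\ge c=\omega(1)$.
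\end{remark}

\subsection{Our approach}

The proofs in~\cite{AHT,BJMSS} require a weighted count of solutions to concentrate around its mean. We avoid this requirement by exposing the noise one row at a time and bounding from below the proportion of vectors $x$ that survive each row. Estimates for adding a single constraint are familiar from the perceptron literature~\cite{NS,Tal,Xu}. The difficulty here is that a constraint may allow only one lattice point, which depends on $x$ and may lie far in the tail.

We split the current set of survivors into subgaussian pieces by exponential tilting, in the spirit of the decompositions of Eldan~\cite{Eldan}. With very high probability, the Laplace transform of a piece in the direction of a random row is close to that of the product measure with the same mean. The saddle point method then gives a local limit estimate for the piece. The seed enters only through the initial set of vectors, which has to be large and to have small discrepancy with respect to the seed.

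\section{Preliminaries}

Logarithms are natural unless a base is shown, $\dist$ denotes Hamming distance, and $n$ is always assumed to be sufficiently large. Standard concentration inequalities (see, e.g.,~\cite{Ver}) are used freely. A random vector $Y$, or its law, is \emph{$A$-subgaussian} if $\Ex e^{\la\theta,Y-\Ex Y\ra}\le e^{A\|\theta\|_2^2/2}$ for all $\theta$. Its covariance matrix is then at most $A$ times the identity.

\subsection{Key tools}

We rely on the following three results.

\begin{theorem}[\cite{GFL}]\label{thm:GFL}
Every Koml\'os matrix has discrepancy at most $3\sqrt{2\pi}<8$.
\end{theorem}

\begin{theorem}[\cite{HSSZ}]\label{thm:GS}
For any vectors $u_1,\dots,u_n$ of Euclidean norm at most one, there is a random $x\in\cube$ such that $\sum_jx_ju_j$ has mean zero and is $1$-subgaussian.
\end{theorem}

\begin{theorem}[\cite{BL}]\label{thm:BL}
A centrally symmetric simplicial polytope of dimension $m$ has at least $2^m$ facets. Dually, a centrally symmetric simple polytope of dimension $m$ has at least $2^m$ vertices.
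\end{theorem}

The next lemma supplies our initial sets. Up to constants, part (i) also follows from~\cite[Corollary~4.1]{AS}.

\begin{lemma}\label{lem:count}
Let $M\in\mathbb{R}^{d\times n}$ be a Koml\'os matrix with $n>d$.
\begin{enumerate}
\item[$(i)$] At least $2^n4^{-d}$ vectors $x\in\cube$ satisfy $\|Mx\|_\infty\le16\sqrt{n/d}$.
\item[$(ii)$] At least $2^n(2en/d)^{-d}$ vectors $x\in\cube$ satisfy $\|Mx\|_\infty\le16$.
\item[$(iii)$] If $d$ is sufficiently large, then at least $2^n(2en/d)^{-d}$ vectors $x\in\cube$ satisfy both $\|Mx\|_2^2\le d+3d^{3/4}$ and $\|Mx\|_\infty\le d^{1/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), split the columns into $d$ groups of size at most $2n/d$ and sign them uniformly at random. By Markov's inequality and independence, with probability at least $2^{-d}$ every group has a signed sum of norm at most $2\sqrt{n/d}$. In that case Theorem~\ref{thm:GFL}, applied to these $d$ sums, shows that negating some of the groups yields a vector as in (i). Each vector arises in this way at most $2^d$ times.

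The inequalities in (ii) and (iii) are preserved under limits, so we may perturb $M$. We may thus assume that all its $d\times d$ minors are non-zero and that no vector in $\ker M$ has more than $n-d$ coordinates in $\{-1,1\}$. Then $[-1,1]^n\cap\ker M$ is a centrally symmetric simple polytope of dimension $n-d$. By Theorem~\ref{thm:BL} it has at least $2^{n-d}$ vertices, each with exactly $d$ coordinates in $(-1,1)$.

We round each vertex $y$ to some $x\in\cube$, changing only these $d$ coordinates, so that $M(x-y)$ obeys the required bounds. This suffices: $y$ is determined by $x$ and the set of changed coordinates, so we obtain at least $2^{n-d}/\binom nd\ge2^n(2en/d)^{-d}$ vectors.

The rounding follows~\cite{LSV} and does not use that $My=0$. By another limiting argument we may therefore assume that the coordinates of $y$ are dyadic rationals. For $\ell=\dots,2,1$ in turn, move every coordinate which is an odd multiple of $2^{-\ell}$ by $\pm2^{-\ell}$. Finally, for $\ell=0$, move every zero coordinate by $\pm1$. Choosing the signs by Theorem~\ref{thm:GFL} gives $\|M(x-y)\|_\infty\le8\sum_{\ell\ge0}2^{-\ell}=16$, proving (ii).

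For (iii), put $\eta:=d^{-1/4}$. At each step choose the signs by applying Theorem~\ref{thm:GS} to the vectors $(\sqrt{1-\eta}\,e_j,\sqrt\eta\,Me_j)$, as in~\cite{HSSZ}, where $j$ ranges over the coordinates being moved. Given the past, the increment $D_\ell$ has mean zero and covariance at most $4^{-\ell}/(1-\eta)$ times the identity on these coordinates. Hence $\Ex\|MD_\ell\|_2^2\le\Ex\|D_\ell\|_2^2/(1-\eta)$. By the orthogonality of martingale increments,
\[
\Ex\|M(x-y)\|_2^2\le\frac{\Ex\|x-y\|_2^2}{1-\eta}\le\frac d{1-\eta}.
\]
Markov's inequality gives $\|M(x-y)\|_2^2\le(1+3\eta)d$ with probability at least $\eta$. Moreover, $M(x-y)$ is $\frac4{3\eta}$-subgaussian, so $\|M(x-y)\|_\infty>d^{1/4}$ has probability at most $2d\exp(-3d^{1/4}/8)<\eta$. Some outcome therefore meets both bounds.
\end{proof}

\begin{lemma}\label{lem:decomp}
Let $\nu$ be a probability measure on $\cube$ whose support is partitioned into at most $Q$ classes, and let $A>0$. There are finitely many probability measures $\mu_\ell$ and weights $w_\ell>0$ such that $\sum_\ell w_\ell\mu_\ell\le\nu$ and $\sum_\ell w_\ell\ge1/2$, and such that each $\mu_\ell$ is $A$-subgaussian, is supported on one class, and satisfies $\mu_\ell\le2Qe^{n/A}\nu$.
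\end{lemma}

\begin{proof}
We subtract the pieces one by one. Suppose that the remainder $\nu'\le\nu$ has mass greater than $1/2$. Its normalised restriction $\nu''$ to its heaviest class satisfies $\nu''\le2Q\nu'$. Set $\Lambda(h):=\log\Ex_{x\sim\nu''}e^{\la h,x\ra}$, let $h$ maximise $\Lambda(h)-A\|h\|_2^2/2$ over $\mathbb{R}^n$, and define $\mu(x):=e^{\la h,x\ra-\Lambda(h)}\nu''(x)$.

The mean of $\mu$ is $m=\nabla\Lambda(h)=Ah$. Maximality gives
\[
\Lambda(h+\theta)-\Lambda(h)\le\la\theta,m\ra+A\|\theta\|_2^2/2\qquad\text{for all }\theta,
\]
that is, $\mu$ is $A$-subgaussian. Also $\|h\|_\infty\le1/A$, and comparison with $h=0$ gives $\Lambda(h)\ge0$. Thus $\mu\le2Qe^{n/A}\nu'$. Subtract $\mu$ from $\nu'$ with weight $e^{-n/A}/(2Q)$ and repeat.
\end{proof}

\subsection{Basic probabilistic estimations}

Let $b_1,\dots,b_j$ be independent copies of a $\Gamma$-regular variable. By Fourier inversion and~\eqref{eq:regular}, a sum $X=\pm b_1\pm\dots\pm b_j$ with fixed signs takes each value with probability $O_\Gamma(1/(\sigma\sqrt j))$. Consequently,
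\begin{equation}\label{eq:smallball}
\Pr[|X-a|\le\Delta]=O_\Gamma\big(\Delta/(\sigma\sqrt j)\big)\qquad\text{for all }a\in\mathbb{R}\text{ and }\Delta\ge1.
\end{equation}
Next, let $\xi_1,\dots,\xi_n$ be independent centred variables, bounded by $2\Gamma$, with total variance at most $s^2$. If $s^2\ge C\log n$ for a large $C=C(\Gamma)$, then Bernstein's inequality gives
\begin{equation}\label{eq:bernstein}
\Pr\big[|\la\xi,v\ra|>10s\sqrt{\log n}\,\big]\le n^{-30}\qquad\text{for every }v\in[-1,1]^n.
\end{equation}

The last estimate lets us compare a subgaussian measure with a product measure. It is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:product}
For every $\eps>0$ there is an $r>0$ for which the following holds. Let $A:=\log^3n$ and let $y\in[-2,2]^n$ be an $A$-subgaussian vector with mean zero. Let $\zeta_1,\dots,\zeta_n$ be complex random variables, independent of each other and of $y$, with $|\zeta_j|\le r$, $|\Ex\zeta_j|\le A/n$, and $\Ex|\zeta_j|^2\le A/n$. Then $\Phi:=\Ex_y\prod_j(1+\zeta_jy_j)$ satisfies
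\[
\Ex_\zeta\big(|\Phi-1|-\eps\big)_+\le n^{-20}.
\]
\end{lemma}

\section{Proofs of Theorems~\ref{thm:rad}, \ref{thm:general}, and~\ref{thm:ber}}

In this section the entries of $B$ are independent copies of a $\Gamma$-regular variable $b$ with variance $\sigma^2$. We write $s:=\sigma\sqrt n$, and $\xi\in\mathbb{R}^n$ denotes a row of $B-\Ex B$. Call a number $\tau\ge1$ \emph{$C$-admissible} if $\tau\le10\sqrt{\log n}$, or if $b\sim\Ber(p)$ with $p\le1/2$ and $\tau\le s/C$. The three theorems are consequences of the following claim.

\begin{claim}\label{clm:main}
For every $\Gamma$ there is a constant $C_*$ for which the following holds. Let $s^2\ge C_*\log n$, let $\tau$ be $C_*$-admissible, and let $\kappa\ge0$ satisfy $\kappa+C_*\tau^2\le n/(20d)$. Suppose that $\|(N+\Ex B)x\|_\infty\le\tau s$ for all $x$ in a set $S\subseteq\cube$ of size at least $2^ne^{-\kappa d}$. Then, with probability $1-O(1/n+1/(d\tau^4))$,
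\[
\DISC(N+B)\le\Delta:=\max\big\{1,\;s\,2^{-n/d}e^{\kappa+C_*\tau^2}\big\}.
\]
\end{claim}

\begin{proof}[Claim~\ref{clm:main} implies Theorems~\ref{thm:rad} and~\ref{thm:general}]
In Theorem~\ref{thm:general}(a), the columns of $N+\Ex B$ have norm at most $2\Gamma\sigma\sqrt d$. Lemma~\ref{lem:count}(i) thus provides a set $S$ for $\kappa=\log4$ and any $\tau\ge32\Gamma$. If $d<\sqrt n$, apply the claim with $\tau=\log^{1/4}n$; here $\Delta=1$. If $\sqrt n\le d\le n/C'$, where $C'=C'(\Gamma)$ is large, apply it with $\tau=32\Gamma$.

If $d>n/C'$, then $\sigma^2d\ge(C/C')\log n$. For large $C$, Chernoff's inequality shows that a.a.s.\ all columns of $B-\Ex B$ have norm at most $2\sigma\sqrt d$. Theorem~\ref{thm:GFL} then gives $\DISC(N+B)\le16(\Gamma+1)\sigma\sqrt d\le Cs2^{-n/d}$.

For (b), apply~\eqref{eq:smallball} to each row with $\Delta=C^{-1}s2^{-n/d}\ge1$. For large $C$, the expected number of $x$ with $\|(N+B)x\|_\infty\le\Delta$ is at most $2^{-d}$. The hypothesis of (b) forces $d\to\infty$.

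For Theorem~\ref{thm:rad}, write $R=2B-J$, where $B$ has $\Ber(1/2)$ entries and $J$ is the all-ones matrix, and apply (a) to $N=(\sqrt d\,M-J)/2$.
\end{proof}

\begin{proof}[Claim~\ref{clm:main} implies Theorem~\ref{thm:ber}]
Here $2s^2\ge np\ge n/d\ge C\log n$, and the columns of $N+\Ex B$ have norm at most $2C^{-1}n\sqrt{p/d}$. Lemma~\ref{lem:count}(ii) provides a set $S$ for $\kappa=\log(2en/d)$ and $\tau=46C^{-1}\sqrt{n/d}\le66s/C$. For large $C$ the claim applies, and $\Delta=1$.
\end{proof}

Call a non-empty set $S\subseteq\cube$ \emph{$(\delta,K)$-separated} if at most $e^{-K}|S|^2$ ordered pairs $(x,x')\in S^2$ satisfy $\dist(x,x')<\delta n$. A subset of relative size at least $e^{-t}$ in such a set is $(\delta,K-2t)$-separated. The following lemma describes the effect of one row.

\begin{lemma}\label{lem:row}
For every $\Gamma$ and $\delta\in(0,1)$ there is a constant $C_0$ for which the following holds. Let $s^2\ge C_0\log n$, let $\tau$ be $C_0$-admissible, and let $1\le\Delta\le s$. Let $S$ be $(\delta,\,n/\log^2n+C_0\tau^2)$-separated and let $a:S\to[-\tau s,\tau s]$. There is a function $U=U(\xi)\ge0$ with $\Ex U\le1$ and $\Ex U^2\le4$ such that, with probability at least $1-n^{-10}$,
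\[
\big|\{x\in S:|\la\xi,x\ra-a(x)|\le\Delta\}\big|\ge\frac\Delta s\,e^{-C_0(\tau^2+U)}\,|S|.
\]
\end{lemma}

We first use the lemma to prove the claim.

\begin{proof}[Proof of Claim~\ref{clm:main}]
Let $C_0$ be given by Lemma~\ref{lem:row} for $\delta=1/100$. The constants $C_1,C_2\ge1$ below depend on $\Gamma$ but not on $C_*$. Put $q:=\Delta/s\le1$ and note that $|S|\ge e^{0.6n}$. Let $S_i$ consist of those $x\in S$ for which the first $i$ entries of $(N+B)x$ lie in $[-\Delta,\Delta]$. Let $Z_i$ count the ordered pairs in $S_i$ at distance less than $\delta n$.

\medskip\noindent{\bf Estimating $\boldsymbol{Z_i}$.}
Let $\dist(x,x')=j<\delta n$. Then $\la\xi,x\ra=X+Y$ and $\la\xi,x'\ra=X-Y$, where $X$ and $Y$ are independent signed sums of $n-j$ and $j$ entries of $\xi$. For both vectors to survive this row, each of $X$ and $Y$ must lie in a prescribed interval of length $2\Delta$. By~\eqref{eq:smallball}, this has probability at most $C_1q^2\min\{1/q,\sqrt{n/j}\}$, where the minimum is $1/q$ for $j=0$. Hence
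\[
\Ex Z_i\le|S|\,q^{2i}C_1^d\sum_{0\le j<\delta n}\binom nj\min\{1/q,\sqrt{n/j}\}^d .
\]
Split the sum at $j_0:=ne^{-n/(10d)}$. The terms with $j>j_0$ contribute at most $e^{0.06n}e^{n/20}=e^{0.11n}$. For the others, $\sum_{j\le j_0}\binom nj\le(en/j_0)^{j_0}\le e^{9d}$, since $u(1+u/10)e^{-u/10}\le9$ for all $u\ge0$. By Markov's inequality, with probability at least $1-1/n$,
\begin{equation}\label{eq:pairs}
Z_i\le n^2|S|\,q^{2i}C_1^d\big(e^{0.11n}+e^{9d}q^{-d}\big)\qquad\text{for all }0\le i<d.
\end{equation}

\noindent{\bf Large sets of survivors are separated.}
Suppose that~\eqref{eq:pairs} holds and that, for some $i<d$,
\begin{equation}\label{eq:large}
|S_i|\ge|S|\,q^ie^{-3C_0\tau^2d}.
\end{equation}
Then $Z_i/|S_i|^2\le n^2e^{C_2\tau^2d}(e^{0.11n}+q^{-d})/|S|$. We check that both $e^{0.11n}/|S|$ and $q^{-d}/|S|$ are at most
\[
\exp\big(-C_*\tau^2d/2-n/(10\log n)\big).
\]
The former is at most $e^{-0.49n}$, which suffices as $C_*\tau^2d\le n/20$. The latter is at most $e^{-C_*\tau^2d}$ by the choice of $\Delta$, which suffices if $d\ge n/(10\log n)$. For smaller $d$ use $q^{-d}\le s^d\le e^{0.1n}$ instead. Thus, if $C_*\ge2(C_0+C_2)$, the set $S_i$ is $(\delta,\,n/\log^2n+C_0\tau^2)$-separated.

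\medskip\noindent{\bf Exposing the rows.}
Whenever $S_{i-1}$ is separated in this sense, apply Lemma~\ref{lem:row} to it and to row $i$, with $a(x)=-((N+\Ex B)x)_i$, and call the resulting variable $U_i$. Otherwise put $U_i=0$. Given the earlier rows, $U_i$ has mean at most $1$ and second moment at most $4$. Chebyshev's inequality for the associated martingale gives
\begin{equation}\label{eq:sumU}
\Pr\Big[\sum_{i=1}^dU_i>2\tau^2d\Big]\le\frac4{d\tau^4}.
\end{equation}
With the probability stated in the claim, $\sum_iU_i\le2\tau^2d$, the bound~\eqref{eq:pairs} holds, and every application of the lemma succeeds. In that event~\eqref{eq:large} follows for all $i\le d$ by induction. In particular $S_d\ne\emptyset$.
\end{proof}

It remains to prove Lemma~\ref{lem:row}. We begin with a local limit estimate for one subgaussian piece.

\begin{lemma}\label{lem:local}
For every $\Gamma$ and $\delta\in(0,1)$ there is a constant $C$ such that the following holds if $s^2\ge C\log n$. Let $\mu$ be a $\log^3n$-subgaussian probability measure on $\cube$ with mean $m$. Suppose that two independent samples from $\mu$ are at distance less than $\delta n$ with probability at most $e^{-\sqrt n}$. Then, with probability at least $1-n^{-19}$ over $\xi$,
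\[
\mu\big(\{x:\la\xi,x\ra=t\}\big)\ge\frac1{4s}\exp\Big(-\frac{8(t-\la\xi,m\ra)^2}{\delta s^2}\Big)
\]
holds for every real $t$ such that $|t-\la\xi,m\ra|\le30s\sqrt{\log n}$ and $\la\xi,x\ra-t\in2\mathbb Z$ for all $x$ in the support of $\mu$.
\end{lemma}

\begin{proof}
Choose a small absolute constant $\eps>0$, then a large constant $K=K(\Gamma,\delta)$, and finally $C$. Set $\rho:=K\sqrt{\log n}/s\le K/\sqrt C$, so that $\rho$ is as small as we wish. For complex $z$, define
\[
F(z):=\Ex_{x\sim\mu}e^{z\la\xi,x\ra}\qquad\text{and}\qquad\varphi_j(z):=\cosh(z\xi_j)+m_j\sinh(z\xi_j).
\]
For $|z|\le4\rho$ we have $\varphi_j(z)=1+O(\Gamma\rho)$. Hence $\psi(z):=\sum_j\log\varphi_j(z)$ and $\Phi(z):=F(z)e^{-\psi(z)}$ are analytic on this disc. We establish three properties of $\xi$, none involving $t$, each failing with probability $O(n^{-20})$.

\medskip\noindent{\bf Low frequencies.}
For $x_j=\pm1$ we have $e^{z\xi_jx_j}/\varphi_j(z)=1+\zeta_j(x_j-m_j)$, where
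\[
\zeta_j:=\sinh(z\xi_j)/\varphi_j(z)=z\xi_j+O(|z\xi_j|^2).
\]
For fixed $|z|\le4\rho$ the $\zeta_j$ are independent and $|\zeta_j|=O(\Gamma\rho)$. Both $|\Ex\zeta_j|$ and $\Ex|\zeta_j|^2$ are $O(\rho^2\sigma^2)=O(K^2\log n/n)$. Lemma~\ref{lem:product} gives $\Ex(|\Phi(z)-1|-\eps)_+\le n^{-20}$. The function $(|\Phi(z)-1|-\eps)_+$ is subharmonic, so its maximum over $|z|\le2\rho$ is at most four times its average over $|z|\le4\rho$. By Markov's inequality we may assume that
\begin{equation}\label{eq:low}
|\Phi(z)-1|\le2\eps\qquad\text{for all }|z|\le2\rho.
\end{equation}

\noindent{\bf High frequencies.}
Write $|F(\ii\theta)|^2=\Ex_{x,x'\sim\mu}e^{\ii\theta\la\xi,x-x'\ra}$. Averaging over $\xi$ and using~\eqref{eq:regular} gives $\Ex|F(\ii\theta)|^2\le e^{-4\delta s^2\theta^2/\Gamma}+e^{-\sqrt n}$ for $|\theta|\le\pi/2$. By the Cauchy--Schwarz and Markov inequalities we may assume that
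\begin{equation}\label{eq:high}
\int_{\rho\le|\theta|\le\pi/2}|F(\ii\theta)|\,d\theta\le n^{21-2\delta K^2/\Gamma}.
\end{equation}

\noindent{\bf The variance.}
Let $v:=\sum_j\xi_j^2(1-m_j^2)$. Since $\sum_j(1-m_j^2)=2\Ex_{x,x'\sim\mu}\dist(x,x')\ge\delta n$, we have $\delta s^2\le\Ex v\le s^2$. By Chernoff's inequality we may assume that $\delta s^2/2\le v\le2s^2$.

\medskip\noindent{\bf The saddle point.}
Fix $\xi$ with these three properties and $t$ as in the statement, and put $u:=t-\la\xi,m\ra$. We have $\psi'(0)=\la\xi,m\ra$ and $\psi''(z)=\sum_j\xi_j^2(1-m_j^2)/\varphi_j(z)^2$. Thus $|\psi''(z)-v|\le\eps v$ for $|z|\le2\rho$. For $K\ge480/\delta$, there is therefore a real $\lambda$ with $\psi'(\lambda)=t$ and $|\lambda|\le2|u|/v\le\rho/4$. By Taylor's formula, $G(z):=\psi(z)-tz$ satisfies
\begin{equation}\label{eq:taylor}
G(z)=G(\lambda)+(1+\eps_z)\,v(z-\lambda)^2/2\quad\text{with }|\eps_z|\le\eps,\qquad\text{for }|z|\le2\rho.
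\end{equation}
As $G(0)=0$, it follows that $0\ge G(\lambda)\ge-v\lambda^2\ge-8u^2/(\delta s^2)$.

By the parity assumption, the probability to be estimated equals $\frac1\pi\int_{-\pi/2}^{\pi/2}F(\ii\theta)e^{-\ii\theta t}\,d\theta$. The part with $|\theta|\le\rho$ is an integral of the analytic function $\Phi e^G$ from $-\ii\rho$ to $\ii\rho$. Replace this segment with the polygonal path through $\lambda-\ii\rho$ and $\lambda+\ii\rho$. By~\eqref{eq:low} and~\eqref{eq:taylor}, and since $v\rho^2\to\infty$, the vertical side contributes
\[
\frac{e^{G(\lambda)}}{\pi\sqrt v}\big(\sqrt{2\pi}+O(\eps)+o(1)\big).
\]
The real part of this is at least $e^{G(\lambda)}/(3s)\ge n^{-1-7200/\delta}$. On the two horizontal sides, \eqref{eq:low} and~\eqref{eq:taylor} give $|\Phi e^G|\le2e^{-v\rho^2/4}\le2n^{-\delta K^2/8}$. For large $K$, these sides and~\eqref{eq:high} are negligible compared with the vertical side, and the lemma follows.
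\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:row}]
Say that $x$ \emph{survives} if $|\la\xi,x\ra-a(x)|\le\Delta$. Let $\mathbf b$ be the integer row whose centred version is $\xi$.

\medskip\noindent{\bf Case 1: $\boldsymbol{\tau\le10\sqrt{\log n}}$.}
Here we only use that $S$ is $(\delta,n/\log^2n)$-separated. Put $a'(x):=a(x)+(\Ex b)\sum_jx_j$, so that $x$ survives if and only if $|\la\mathbf b,x\ra-a'(x)|\le\Delta$. Partition $S$ into at most $n^3$ classes according to the values of $\sum_jx_j$ and $\lfloor a'(x)\rfloor$. Apply Lemma~\ref{lem:decomp}, with $A=\log^3n$, to the uniform measure on $S$. Every piece $\mu_\ell$ meets the hypotheses of Lemma~\ref{lem:local}, because
\[
\big(2n^3e^{n/\log^3n}\big)^2e^{-n/\log^2n}\le e^{-\sqrt n}.
\]
Let $m^{(\ell)}$ be the mean of $\mu_\ell$, and set $h_\ell:=\la\xi,m^{(\ell)}\ra/s$ and $U:=\sum_\ell w_\ell h_\ell^2$. Since $\Ex h_\ell^2\le1$ and $\Ex h_\ell^4\le3+4\Gamma^2/s^2$, we have $\Ex U\le1$ and $\Ex U^2\le4$.

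Call $\ell$ \emph{good} if $|h_\ell|\le10\sqrt{\log n}$ and the conclusion of Lemma~\ref{lem:local} holds for $\mu_\ell$. Fix a good $\ell$. There are $2\lfloor\Delta\rfloor$ consecutive integers which lie within $\Delta$ of $a'(x)$ for every $x$ in the class of $\mu_\ell$. Half of them have the parity of $\sum_j\mathbf b_j$, which is the parity of $\la\mathbf b,x\ra$ for every $x$. Subtracting $(\Ex b)\sum_jx_j$, which is constant on the class, turns these into at least $\Delta/2$ values $t$ with $|t|\le2\tau s$. Lemma~\ref{lem:local} applies to each of them, so
\begin{equation}\label{eq:piece}
\mu_\ell(\{x:x\text{ survives}\})\ge\frac\Delta{8s}\exp\big(-16(4\tau^2+h_\ell^2)/\delta\big).
\end{equation}
By~\eqref{eq:bernstein}, Lemma~\ref{lem:local}, and Markov's inequality, with probability at least $1-n^{-18}$ the indices which are not good have total weight at most $1/8$. Those with $h_\ell^2>8U$ always have total weight at most $1/8$. The remaining indices have total weight at least $1/4$, and summing~\eqref{eq:piece} over them proves the lemma in this case. As good indices have $h_\ell^2\le100\log n$, on the same event the surviving proportion is also at least $n^{-C'}$ for some $C'=C'(\delta)\ge1$.

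\medskip\noindent{\bf Case 2: $\boldsymbol{\tau>10\sqrt{\log n}}$.}
Now $b\sim\Ber(p)$ and $\tau\le s/C_0$. We expose the row in $L:=\lceil\tau^2/\log n\rceil$ rounds and approach the target gradually. Set $p':=p/L$ and $s':=\sqrt{np'(1-p')}$, so that $s'^2\ge s^2/L\ge\frac12C_0^2\log n$. Since $(1-2p')^L\ge1-2p$, there is a $p_0\in[0,p]$ with $(1-2p_0)(1-2p')^L=1-2p$.

Let $\mathbf b^0$ be a $\Ber(p_0)$ row and let $\mathbf f^1,\dots,\mathbf f^L$ be $\Ber(p')$ rows, all independent. Put $\mathbf b^i:=\mathbf b^{i-1}+\mathbf f^i\pmod 2$. Then $\mathbf b^L$ has the law of $\mathbf b$. Write $\xi^i$ and $\eta^i$ for the centred versions of $\mathbf b^i$ and $\mathbf f^i$, and $D_i$ for the diagonal matrix of the signs $1-2\mathbf b^{i-1}_j$. A direct computation gives
\begin{equation}\label{eq:round}
\la\xi^i,x\ra=(1-2p')\la\xi^{i-1},x\ra+\la\eta^i,D_ix\ra .
\end{equation}

By~\eqref{eq:bernstein} and Markov's inequality, with probability at least $1-2n^{-30}$ at least half of the vectors $x\in S$ satisfy $|\la\xi^0,x\ra|\le\tau s$. Keep only these, and put $\gamma_i(x):=(1-i/L)\la\xi^0,x\ra+(i/L)a(x)$. In round $i$, keep those remaining $x$ for which $|\la\xi^i,x\ra-\gamma_i(x)|\le1$. By~\eqref{eq:round}, this requires $\la\eta^i,D_ix\ra$ to lie within $1$ of a target determined by the earlier rounds. The absolute value of this target is at most
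\[
|\gamma_i(x)-\gamma_{i-1}(x)|+2p'|\gamma_{i-1}(x)|+1\le3\tau s/L+1\le4s'\sqrt{\log n}.
\]
The map $D_i$ preserves Hamming distances. So, as long as the current set is $(\delta,n/\log^2n)$-separated, Case~1 shows that round $i$ keeps a proportion at least $n^{-C'}$ with conditional probability at least $1-n^{-18}$. While all rounds succeed, the current set has size at least $\frac12n^{-C'L}|S|\ge e^{-3C'\tau^2}|S|$. It is therefore separated as required if $C_0\ge6C'$. Since $L\le n$ and $\gamma_L=a$, the lemma follows with $U=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:weak}}

The function $\lambda\mapsto\Ex[g\tanh(\lambda g)]$ increases continuously from $0$ to $\sqrt{2/\pi}$. The infimum defining $H(\beta)$ is thus attained at the unique $\lambda=\lambda(\beta)$ for which
\begin{equation}\label{eq:lambda}
\beta=\Ex[g\tanh(\lambda g)]=\lambda\,\Ex\tanh'(\lambda g).
\end{equation}
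Hence $H(\beta)=\Ex[\log(2\cosh(\lambda g))-\lambda g\tanh(\lambda g)]$ is the expected entropy of a sign with mean $\tanh(\lambda g)$.

For both bounds we expose $R$ in two stages. Fix a small constant $p>0$. Let $R'$ be a Rademacher matrix with columns $R'_j$, let $B$ be an independent $\Ber(p)$ matrix, and put $R_{ij}:=R'_{ij}(1-2B_{ij})$. Then $R$ is a Rademacher matrix, and
\begin{equation}\label{eq:two-stage}
\tfrac12\big((kM+R)x\big)_i=a_i(x)-\sum_j(B_{ij}-p)R'_{ij}x_j,\quad\text{where }a(x):=\tfrac12\big(kM+(1-2p)R'\big)x.
\end{equation}

\begin{proof}[Proof of the upper bound]
Choose $p$ so that $\beta':=\beta/(1-2p)<\sqrt{2/\pi}$ and $H(\beta')>H(\beta)-\eps/4$.

\medskip\noindent{\bf Fixing the contribution of the seed.}
The ball of radius $2\sqrt d$ in $\mathbb{R}^d$ can be covered by $(5n/d)^d=e^{o(n)}$ balls of radius $(d/n)\sqrt d$. By Lemma~\ref{lem:count}(iii) and the pigeonhole principle, there are a set $T\subseteq\cube$ of size $2^ne^{-o(n)}$ and a vector $v\in MT$ such that
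\[
\|v\|_2\le(1+o(1))\sqrt d,\qquad\|v\|_\infty\le d^{1/4},\qquad\max_{x\in T}\|Mx-v\|_2=o(\sqrt d).
\]
Put $w:=-kv/((1-2p)n)$. Then $\|w\|_\infty=o(1)$ and $\|w\|_2\le\beta'+o(1)$. Passing to subsequences, we may assume that $\|w\|_2\to\beta''\le\beta'$. Let $\lambda:=\lambda(\beta'')$ and $h:=w/\Ex\tanh'(\lambda g)$. Then $\|h\|_\infty=o(1)$, and $\|h\|_2\to\lambda$ by~\eqref{eq:lambda}. Consequently $X_j:=\la h,R'_j\ra$ converges in distribution to $\lambda g$, and each of its moments is bounded.

\medskip\noindent{\bf Approximate cancellation.}
Given $R'$, sample independent signs $y_j$ with means $\tanh X_j$. The pairs $(R'_j,y_j)$ are independent and identically distributed. We claim that a.a.s.
\begin{equation}\label{eq:three}
\dist(y,T)=o(n),\qquad\|R'y-nw\|_2=o(n),\qquad\Pr[y\mid R']=e^{-(H(\beta'')+o(1))n}.
\end{equation}
By symmetry, the unconditional law of $y$ is uniform, so the first property follows from concentration of measure on the cube. For the second, averaging over $R'_{ij}$ first gives $\Ex[y_jR'_{ij}]=h_i\,\Ex\tanh'(X_j)+O(h_i^2)$. Thus $\|\Ex[y_jR'_j]-w\|_2=o(1)$, while $\Ex\|R'y-\Ex R'y\|_2^2\le nd=o(n^2)$. The third follows from Chebyshev's inequality, since $-\log\Pr[y\mid R']=\sum_j(\log(2\cosh X_j)-y_jX_j)$.

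Therefore $R'$ is a.a.s.\ such that~\eqref{eq:three} has conditional probability at least $1/2$. For such $R'$, at least $e^{(H(\beta'')-o(1))n}$ vectors $y$ satisfy~\eqref{eq:three}. Map each of them to a nearest point of $T$; every point has at most $e^{o(n)}$ preimages. The operator norm of $R'$ is a.a.s.\ $O(\sqrt n)$, so this changes $R'y$ by $o(n)$ in Euclidean norm. We obtain a set $S\subseteq T$, determined by $R'$, with
\[
|S|\ge e^{(H(\beta)-\eps/3)n}\qquad\text{and}\qquad\max_{x\in S}\|a(x)\|_2=o(n).
\]

\noindent{\bf Exact cancellation.}
Fix such an $R'$. Put $s:=\sqrt{np(1-p)}$ and $\tau_i(x):=1+\lfloor|a_i(x)|/s\rfloor$. Then $\sum_i\tau_i(x)^2=o(n)$ on $S$, so the vector $(\tau_i(x))_{i\le d}$ takes at most $\binom nd=e^{o(n)}$ values. Passing to a subset, we may assume that it is constant on $S$ and that $|S|\ge e^{(H(\beta)-\eps/2)n}$.

Choose $\delta>0$ so that Hamming balls of radius $\delta n$ have at most $e^{\eps n/10}$ points. Every set of size at least $e^{\eps n/5}$ is then $(\delta,\eps n/10)$-separated. As $\tau_i^2=o(n)$, Lemma~\ref{lem:row} applies to any such set with $\tau=\tau_i$. Put
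\[
\Delta:=\max\big\{1,\;s\,e^{-(H(\beta)-3\eps/4)n/d}\big\}.
\]
Expose the rows of $B$ in turn. At step $i$, keep those $x$ for which the quantity in~\eqref{eq:two-stage} lies in $[-\Delta,\Delta]$. While at least $e^{\eps n/5}$ vectors remain, apply Lemma~\ref{lem:row} to their images under the isometry $x\mapsto(R'_{ij}x_j)_{j\le n}$. As in~\eqref{eq:sumU}, a.a.s.\ all applications succeed and $\sum_iU_i\le2d$. By induction, the number of remaining vectors never drops below
\[
|S|\,(\Delta/s)^d\exp\Big(-C_0\sum_i\tau_i^2-2C_0d\Big)\ge e^{\eps n/4-o(n)}\ge e^{\eps n/5}.
\]
Hence a.a.s.\ $\DISC(M+R/k)\le2\Delta/k$. The stated bound follows, since $2s/k\le\sqrt{n/d}=e^{o(n/d)}$.
\end{proof}

\begin{proof}[Proof of the lower bounds]
Let $M=[\,I_d\mid0\,]$ and $\Theta:=\{\pm d^{-1/2}\}^d$. If $\|(M+R/k)x\|_\infty\le\gamma$, then $\theta:=-d^{-1/2}(x_1,\dots,x_d)\in\Theta$ satisfies
\begin{equation}\label{eq:corr}
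\la\theta,Rx\ra\ge(1-\gamma)k\sqrt d .
\end{equation}
Let $f$ be a fixed Lipschitz function. Let $W$ be one of the matrices $R$, $R'$, $R-R'$, and let $\varsigma^2\in\{1,4p\}$ be the variance of its entries. The central limit theorem, Hoeffding's inequality for subgaussian variables, and a union bound over the $e^{o(n)}$ members of $\Theta$ show that a.a.s.
\begin{equation}\label{eq:uniform}
\sum_jf(\la\theta,W_j\ra)=\big(\Ex f(\varsigma g)+o(1)\big)n\qquad\text{uniformly over }\theta\in\Theta .
\end{equation}
Taking $f(t)=|t|$ and $W=R$ bounds the left side of~\eqref{eq:corr} by $(\sqrt{2/\pi}+o(1))n$. This proves (b).

For (a), put $\gamma:=e^{-(H(\beta)+\eps)n/d}=o(1)$. By Remark~\ref{rm:two} we may assume that $\gamma\ge2/k$. Let $\lambda:=\lambda(\beta)$ and choose $p$ with $2\lambda\sqrt p<\eps$. By~\eqref{eq:corr}, and by~\eqref{eq:uniform} for $W=R-R'$, a.a.s.\ every $x$ with $\|(M+R/k)x\|_\infty\le\gamma$ belongs to the set
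\[
V:=\Big\{x\in\cube:\max_{\theta\in\Theta}\la\theta,R'x\ra\ge(\beta-2\sqrt p)n\Big\},
\]
which depends only on $R'$. Since $\sum_xe^{\lambda\la\theta,R'x\ra}=\prod_j2\cosh(\lambda\la\theta,R'_j\ra)$, another use of~\eqref{eq:uniform} shows that a.a.s.\ $|V|\le e^{(H(\beta)+2\lambda\sqrt p+o(1))n}$.

Now condition on $R'$. By~\eqref{eq:two-stage} and~\eqref{eq:smallball}, a given $x$ satisfies $\|(M+R/k)x\|_\infty\le\gamma$ with probability at most
\[
\big(O(k\gamma/\sqrt{pn})\big)^d\le e^{-(H(\beta)+\eps-o(1))n},
\]
where we used $k/\sqrt n=O(\sqrt{n/d})$. A union bound over $V$ completes the proof.
\end{proof}

\section{Concluding remarks}

We have shown that discrete noise brings the discrepancy of any seed of comparable size down to the larger of the parity bound and, up to a constant factor, the first moment bound.

The hypothesis $s^2\ge C\log n$ in Theorem~\ref{thm:general}(a) cannot be dropped. For $\Ber(p)$ noise with $n/d$ and $pd$ both asymptotic to $\frac12\sqrt{\log d}$, the matrix $B$ a.a.s.\ has a zero row. The seed $N=\sigma\sqrt d\,[\,I_d\mid0\,]$ then gives $\DISC(N+B)\ge\sigma\sqrt d$, which exceeds the bound of the theorem.

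Our proofs do not provide an efficient algorithm, and the sharp constant of Theorem~\ref{thm:weak} was obtained only for Rademacher noise. For sparse noise we ask the following.

\begin{question}
Let $d=\omega(1)$, let $n=\omega(d\log d)$, and let $pd$ tend to a constant greater than one. What is the optimal constant in the bound on the columns of $N$ in Theorem~\ref{thm:ber}?
\end{question}

\appendix
\section{Proof of Lemma~\ref{lem:product}}\label{app}

Fix $r\in(0,1]$, to be chosen at the end. Write $\Phi=1+\sum_{\ell\ge1}\Phi_\ell$, where $\Phi_\ell$ is the part of degree $\ell$ in $\zeta_1,\dots,\zeta_n$.

\medskip\noindent{\bf High degrees.}
Let $y'$ be an independent copy of $y$, and let $\alpha\in\mathbb C$ satisfy $|\alpha|=n^{1/5}$. Then
\[
\Ex_\zeta\Big|1+\sum_{\ell\ge1}\alpha^\ell\Phi_\ell\Big|^2=\Ex_{y,y'}\prod_j(1+\omega_j),\qquad\omega_j:=(\alpha\Ex\zeta_j)\,y_j+\overline{(\alpha\Ex\zeta_j)}\,y_j'+|\alpha|^2(\Ex|\zeta_j|^2)\,y_jy_j'.
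\]
We have $|1+\omega_j|\le\exp(\operatorname{Re}\omega_j+|\omega_j|^2/2)$ and $\sum_j|\omega_j|^2=O(A^2n^{-1/5})=o(1)$. Moreover, $\sum_j\operatorname{Re}\omega_j=\la\theta,y\ra+\la\theta',y'\ra$, where $\theta$ depends only on $y'$, the vector $\theta'$ is deterministic, and both have squared norm $O(A^2n^{-1/5})$. Using subgaussianity first in $y$ and then in $y'$, we see that the displayed expectation is at most $2$. Averaging over the argument of $\alpha$ gives $\sum_\ell n^{2\ell/5}\Ex|\Phi_\ell|^2\le2$. Therefore
\begin{equation}\label{eq:highdeg}
\Ex\sum_{\ell>110}|\Phi_\ell|\le n^{-22}.
\end{equation}

\noindent{\bf Low degrees.}
We use an induction on the degree, in the manner of Kim and Vu~\cite{KV}. Given disjoint sets $I_1,\dots,I_\ell\subseteq[n]$, put $Y_i:=\sum_{j\in I_i}\zeta_jy_j$. We claim that for all integers $\ell\ge0$ and $D\ge1$ there is a constant $C_{\ell,D}$, independent of $r$, such that
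\begin{equation}\label{eq:chaos}
\Pr_\zeta\Big[\big|\Ex_y[f(y)Y_1\cdots Y_\ell]\big|>C_{\ell,D}\,r^\ell\Big]\le n^{-D}
\end{equation}
holds for $n\ge n_0(\ell,D,r)$, for each choice of the sets, and for each real function $f$ with $|f|\le1$.

For $\ell=0$ take $C_{0,D}=1$. For $\ell\ge1$, the expectation in~\eqref{eq:chaos} equals $\sum_{j\in I_\ell}c_j\zeta_j$, where the coefficients $c_j:=\Ex_y[f(y)y_jY_1\cdots Y_{\ell-1}]$ depend only on the variables $\zeta_i$ with $i\notin I_\ell$. Apply the induction hypothesis to each of the functions $f(y)y_j/2$, and Chernoff's inequality to $\sum_{i\notin I_\ell}|\zeta_i|^2$. With probability at least $1-n^{-D-1}-e^{-A/3}$ we get
\[
\max_j|c_j|\le2C_{\ell-1,D+2}\,r^{\ell-1}\qquad\text{and}\qquad\sum_{i\notin I_\ell}|\zeta_i|^2\le2A.
\]
Condition on such an outcome. The covariance of $y$ is at most $A$ times the identity, so
\[
\sum_j|c_j|^2\le A\,\Ex_y|Y_1\cdots Y_{\ell-1}|^2=O_\ell(A^{2\ell-1}),
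\]
where the last step uses H\"older's inequality and the moment bounds for subgaussian variables. Hence $\sum_{j\in I_\ell}c_j\zeta_j$ has mean $o(1)$ and variance at most $V=O_\ell(A^{2\ell}/n)$. Its centred summands are bounded by the constant $\gamma:=4C_{\ell-1,D+2}\,r^\ell$. By Bennett's inequality, each of its real and imaginary parts deviates from its mean by more than $(D+1)\gamma$ with probability at most
\[
2\Big(\frac{eV}{(D+1)\gamma^2}\Big)^{D+1}\le n^{-D-1+o(1)}.
\]
This proves~\eqref{eq:chaos} with $C_{\ell,D}=12(D+1)C_{\ell-1,D+2}$.

Finally, place each $j\in[n]$ in one of $I_1,\dots,I_\ell$, independently and uniformly at random. Then
\[
\Phi_\ell=\frac{\ell^\ell}{\ell!}\,\Ex_{I_1,\dots,I_\ell}\Ex_y[Y_1\cdots Y_\ell].
\]
Use~\eqref{eq:chaos} with $f=1$ and $D=140$, the trivial bound $|Y_1\cdots Y_\ell|\le(2n)^\ell$, and the convexity of $z\mapsto(|z|-c)_+$. We obtain an absolute constant $C$ such that $\Ex(|\Phi_\ell|-Cr)_+\le n^{-22}$ for all $1\le\ell\le110$. Together with~\eqref{eq:highdeg}, this proves the lemma for $r=\min\{1,\eps/(110C)\}$. \qed

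\end{document}
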